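\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\begin{document}
\title{The zero-noise limit of billiards with curved walls and corners:\\ Knudsen's law and mixed phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A small random perturbation of the reflection angle has been conjectured to leave chaotic billiards close to Knudsen's cosine law, while the case of a mixed phase space was left open. We treat both questions for tables with dispersing or focusing walls and corners, under a mild condition at the ends of the focusing walls. With no assumption on the dynamics, we prove that the stationary measure converges in total variation as the noise vanishes. The limit is the unique solution of a Fokker--Planck equation posed on first integrals. It is the cosine law if the table is ergodic, or if its Lyapunov exponents are nonzero almost everywhere. In the presence of a KAM island it is neither Knudsen's nor Evans' measure.
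\end{abstract}
\maketitle

The collision map of a billiard preserves the measure that is uniform along the boundary and has the cosine distribution in the angle \cite{ChMa}. The same measure is stationary for Knudsen's random reflections \cite{CPSV}, whereas Evans' random billiard has a uniformly distributed angle \cite{Evans}. Between elastic and fully random reflection lies the model of Markarian \emph{et al.} \cite{Mark}, in which a small random kick is added to the elastic angle. They proved uniform ergodicity at fixed noise on $C^2$ strictly convex tables. The kicks do not preserve the cosine law, so one may ask which measure survives when their size tends to zero.

Artuso and Burlo \cite{AB} proposed, from simulations and heuristic arguments, that chaotic tables select Knudsen's measure and integrable tables select Evans'. Their chaotic examples are a dispersing diamond and a lemon. For a nearly circular lemon they observed deviations from the cosine law, and they left mixed phase space open.

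The closest rigorous results do not cover these cases. Demers and Zhang \cite{DZ} proved stability of the Lorentz gas under a class of random perturbations, using uniform hyperbolicity and smooth scatterers. Qi, Shen and Yi \cite{QSY} obtained stochastic stability of conservative flows without hyperbolicity, from Sobolev bounds that are uniform in the noise. The selection of a limit by Sobolev first integrals is also known for diffusions with a large incompressible drift \cite{BHN,CKRZ,kin}. We borrow both ideas. The new difficulties are that our noise acts on one coordinate only, that the map is singular, and that the drift $\tan\theta$ produced by the kicks is not square integrable for the cosine law.

In this paper we prove the chaotic half of the proposal of \cite{AB} for a class of tables containing their diamond and both their lemons. We obtain it from a stronger statement, which determines the zero-noise limit for every table in the class, whatever its dynamics.

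We begin with the setting. The table $\Omega\subset\mathbf R^2$ is bounded and connected. Its boundary consists of finitely many disjoint simple closed curves, made of finitely many walls that are $C^\infty$ up to their endpoints. The curvature $\kappa$ never vanishes, so each wall is dispersing or focusing. Walls meet at corners with interior angles $\gamma\in(0,\pi)$.

Dispersing walls are subject to no further condition. A focusing wall must end at corners with $\pi/\gamma\notin\mathbf N$. In the tangent wedge at such a corner, a ray arriving parallel to the focusing side is reflected $\lfloor\pi/\gamma\rfloor$ times and leaves in an interior direction. We call the half-line from the corner in that direction the \emph{escape ray}. We require that it first meet $\partial\Omega$ transversally and not at a corner.

A state $z=(s,\theta)\in M=\partial\Omega\times(-\pi/2,\pi/2)$ gives the arclength and the outgoing angle with the normal. We identify it with its outgoing chord, of length $\tau$, and write $x=\pi/2-|\theta|$. The billiard map $T$ preserves Knudsen's measure
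\begin{equation}
d\mu=\frac{\cos\theta}{2|\partial\Omega|}\,ds\,d\theta .
\end{equation}
The random state $Z_{n+1}$ is obtained from $TZ_n$ by a kick. If $x\ge\e$, a variable uniform on $[-\e,\e]$ is added to $\theta$. If $x<\e$, the new $x$ is drawn from $(0,2\e)$, on the same side of the normal, with any density bounded by a constant times $1/\e$. The rule of \cite{Mark,AB} is the uniform density. With $\partial=\partial/\partial\theta$, the first integrals of finite energy form the space
\begin{equation}
H=\{g\in L^2(\mu):\ g\circ T=g,\ \partial g\in L^2(\mu)\}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Stationary probability measures $\nu_\e$ exist for all small $\e$, and any choice of them converges in total variation to $f_0\mu$ as $\e\to0$. Here $f_0$ is the only probability density in $H$ such that}
\begin{equation}\label{limit}
\int_M \partial(f_0\cos\theta)\,\partial g\;ds\,d\theta=0\qquad\text{for every bounded }g\in H,
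\end{equation}
\emph{the integrals being absolutely convergent. In particular $f_0$ does not depend on the rule used for $x<\e$. It is positive almost everywhere, and $\mu\{f_0>t\}\le Ce^{-ct}$. Moreover:}

(a) \emph{If $T$ is ergodic, or has nonzero Lyapunov exponents almost everywhere, then $f_0=1$.}

(b) \emph{In general, the gradient of $f_0$ vanishes at almost every point with nonzero exponents. If $T$ has an elliptic periodic orbit with no resonance of order at most four and nonzero twist, then $f_0$ is not constant.}

(c) \emph{The limit gives mass $O(y^2|\log y|)$ to $\{x<y\}$ as $y\to0$, so its angle is never uniformly distributed.}
\medskip

Let us apply this to the tables of \cite{AB}. The diamond is dispersing, hence hyperbolic \cite{ChMa}, and (a) applies.

The lemon with radii $1$ and $1.5$ and centres $1.15$ apart has $\gamma\approx130^\circ$. Its escape rays leave the walls at about $50^\circ$, while the chord joining the corners leaves them at about $42^\circ$ and $88^\circ$. It is therefore in our class, and its numerically observed ergodicity would imply the cosine law. For those lemons in our class that are proved to be hyperbolic \cite{BZZ,FH}, the conclusion is unconditional.

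The lemon with unit radii and centres $0.01$ apart is also in the class, since its escape rays leave the walls at an angle of about $0.01$. Its axial orbit of period two is elliptic, with rotation angle $2\arccos 0.99\approx0.28$ and nonzero twist \cite{KP,JZ}. By (b) and (c), its limit is neither Knudsen's nor Evans' measure.

We now give the proof. Away from tangency, averaging over a kick multiplies $\cos\theta$ by $\sin\e/\e$. Particles with no recent nearly tangent collision therefore evolve under a contraction of both $L^1(\mu)$ and $L^\infty$, fed by a source. We show that the source has mass $O(\e^2)$, deduce a Sobolev bound, and pass to the limit.

The symbols $\lesssim$ and $\asymp$ hide constants independent of $\e$. The letters $c$ and $A$ denote small and large positive constants. We put $\ell=\log(1/\e)$, $\|\cdot\|=\|\cdot\|_{L^2(\mu)}$, $u^+=u$ and $u^-=u\circ T^{-1}$.

\step{1} We first describe short flights. Fix a small $\tau_0$, and call a chord \emph{long} if $\tau\ge2\tau_0$. Any other chord either cuts off a small arc of a focusing wall (an \emph{arc chord}) or joins the two sides of a corner. A \emph{passage} is a maximal string of arc chords. Let $M_1$ be the set of all chords except the arc chords with $\tau<\tau_0$. The statements of this step hold with or without kicks, and in both directions of time.

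Along a string of corner chords, the angle with the wall, measured from the direction of the corner, grows by $\gamma+O(\tau_0)$ at each collision. Such strings thus have bounded length. A passage can be followed directly by a long chord only if its last angle is $x\gtrsim\tau_0$. Otherwise it runs into a corner. Unfolding shows that $\lfloor\pi/\gamma\rfloor$ reflections then occur, far from tangency and within $O(x^2)$ of the vertex. They are followed by a long chord within an angle $O(x+\e)$ of the escape ray. Hence, for some $K$:

(G) \emph{Between successive long chords there are at most $K$ chords of $M_1$ and at most one passage. If there is a passage, no collision in between is nearly tangent to a dispersing wall. The neighbours of a long chord lie in $M_1$. Each chord of $M_1$ is within $K$ steps of a chord with $\tau\ge\tau_0$.}

Let $s_*$ be the point where an escape ray lands. The states near $s_*$ that launch a trajectory into a passage, or result from one, lie in small regions of $M$, the entrance and exit \emph{gates}. On a gate we use coordinates $(s,b)$, where $b=\pm\theta-\theta_*(s)$ is the angle between the relevant chord and the direction from $s$ to the corner. We take $b>0$ on the side of the passages. A passage with angles $\lesssim y$, where $y\ge\e$, crosses its gates at $|s-s_*|\lesssim y$, $0<b\lesssim y^2$. Conversely, a trajectory started in
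\[
B_y=\{|s-s_*|\le y,\ y^2\le b\le2y^2\}
\]
leaves the other side of the corner at distance $\asymp y^2$ from the vertex, within an angle $O(y)$ of the tangent to the focusing wall. It therefore begins a passage with $x\asymp y$.

Now consider rays leaving a dispersing wall at the point $s'$ with a fixed angle, and let $(s,\theta)$ be their other end. Then $\cos\theta\,|ds/ds'|\ge|\kappa|\tau$ \cite{ChMa}. The map $s'\mapsto s$ has bounded multiplicity, because such rays from a short convex arc are disjoint. Also, $\tau<r$ forces $s'$ to be within $O(r)$ of a corner. For $\varphi\ge0$ on $\partial\Omega$ we obtain
\begin{equation}\label{disp}
\int_{\tau\ge r}\frac{\varphi(s)}{\cos\theta}\,ds'\lesssim\frac{\|\varphi\|_1}{r},
\qquad
\bigl|\{s':\cos\theta\le\varphi(s)\}\bigr|\lesssim\|\varphi\|_1^{1/2}.
\end{equation}
The second bound follows from the first with $r=\|\varphi\|_1^{1/2}$.

\step{2} We need three properties of passages. On a focusing wall there are Lazutkin coordinates \cite{Laz}: $X$ is a smooth reparametrisation of $s$, and $Y$ is $\sin(x/2)$ times a smooth positive function of $s$. In these coordinates $T(X,Y)=(X+Y+Y^3R_1,\ Y+Y^4R_2)$, with $R_1,R_2$ smooth. Put $w=\e^{0.66}$.

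(P1) \emph{Given the past, the rest of a passage has mean length $\lesssim1/\e$. The probability that it contains both an angle $x<4\e$ and an angle $x>w$ is $O(\e^{10})$.}

Indeed, each kick gives $x\gtrsim\e$, and so an advance $\gtrsim\e$, with probability at least $1/2$. The second event requires $Y$ to cross a band $[cw,2cw]$, in which it can stay for only $O(1/w)$ steps. There its increments are martingale differences of size $O(\e)$, plus a drift $O(w^4+\e^2)$. Azuma's inequality bounds the probability of a crossing begun at a given time by $2\exp(-cw^3/\e^2)$. Summing over the starting times proves (P1).

Next let the kicks be prescribed numbers of modulus at most $\e$, and let the passage begin with $x\asymp y$, where $y$ is small and $y\ge A\sqrt\e$. Without kicks, read $\e=0$ in this paragraph. Put $\delta=y+\e/y^2$. Then $Y=Y_0(1+O(\delta))$ throughout, and the passage has $N\asymp1/y$ chords. In the coordinates $(dX,dY/Y_0)$ each step has derivative $\left(\begin{smallmatrix}1&Y_0\\0&1\end{smallmatrix}\right)+O(y^3+\e/y)$. The vector $\partial$ at the entrance gate reaches the wall as a transversal displacement $\asymp1$, so there $|ds|\asymp|dx|\asymp1/y$. Its image at the $n$th collision is therefore
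\begin{equation}\label{shear}
\beta\,\bigl(nY_0+O(\delta),\ 1+O(\delta)\bigr),\qquad|\beta|\asymp y^{-2}.
\end{equation}
At $n=N$ the outgoing ray is rotated by $\asymp y^{-2}$ and displaced by only $O(1/y)$. So the position $s'$ at the exit gate satisfies $|\partial s'|\asymp y^{-2}$. Along a segment $s=\mathrm{const}$ of $B_y$, the number $N$ is monotone by (\ref{shear}), so there are $\lesssim1/y$ intervals of continuity. This proves the first of the following statements.

(P2) \emph{If $b$ is uniform on such a segment, then $s'$ has density $\lesssim1/y$.}

(P3) \emph{Without kicks, the orbits from such a segment hit every point of the wall farther than $O(y)$ from the entrance corner, and every $s'$ with $|s'-s'_*|\le cy$.}

For (P3), note that the $n$th collision point sweeps a length $\gtrsim(n-O(1))y$. Consecutive swept intervals thus overlap once $n$ exceeds a constant. Further, at the two ends of a complete interval of continuity the ray leaving the wall passes through the vertex, at angles $\asymp y$ on opposite sides of the tangent.

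\step{3} We now separate the nearly tangent collisions. Let $S=\{z:x(Tz)<3\e\}$, so that $\mu(S)\lesssim\e^2$. After a chord in $S$, call all chords \emph{bad} up to and including the next long one. All other chords are \emph{good}. An \emph{excursion} is a maximal string of bad chords.

The chords that one kick can produce lie in a strip of width $O(\e)$. Since $\kappa\ne0$, this strip meets $\partial\Omega$ in a set of length $O(\sqrt\e)$. Their endpoints $(s',\theta')$ satisfy $|d\theta|=\cos\theta'|ds'|/\tau$. Hence a kick produces a long chord in $S$ with probability $\lesssim\sqrt\e$. By (G) and (P1), an excursion has mean length $\lesssim1/\e$ and contains on average $O(1)$ chords of $M_1$.

The same Jacobian shows that a kick, a long chord and another kick lead to a state with Lebesgue density $\lesssim\e^{-2}$. Its $\mu$-density is also $\lesssim\e^{-2}$ if the long chord is not in $S$. Long chords have frequency $\gtrsim\e$. So a Banach limit of the time averages of the law of $Z_n$, started from $\mu$, has a nonzero countably additive part. That part is stationary, by Neveu's argument \cite{Neveu}: its image is again a countably additive minorant of the limit, with the same mass. This proves existence. Every stationary law is absolutely continuous, since the law after two kicks is.

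Fix a stationary chain. Let $f\mu$ be the law of $Z_n$ on the event that $Z_n$ is good. Let $\sigma\mu$ be its part on which $Z_{n-1}$ is bad. Then
\begin{equation}\label{renew}
f=Qf+\sigma,\qquad
Qu(s,\theta)=\frac1{2\e\cos\theta}\int_{|\theta'-\theta|<\e,\ x'\ge3\e}u^-(s,\theta')\cos\theta'\,d\theta' .
\end{equation}
We have $Q1\le1$ and $\int Qu\,d\mu=\int_{M\setminus S}u\,d\mu$. The rate of excursions is thus
\[
\e^2J:=\int\sigma\,d\mu=\int_Sf\,d\mu .
\]
The bad chords have total mass $\lesssim\e J$. By (G), an excursion has on average $O(1)$ opportunities to launch a long chord. Hence $\sigma\lesssim J$, and $\sigma$ is supported in $M_1$. Dividing $f$ and $\sigma$ by $\max(J,1)$ gives $F$ and $\tilde\sigma$ with
\begin{equation}\label{norm}
F=QF+\tilde\sigma,\qquad\tilde\sigma\lesssim\one_{M_1},\qquad\int\tilde\sigma\,d\mu\le\e^2,\qquad\eta:=\int F\,d\mu\le\frac1{\max(J,1)}.
\end{equation}

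\step{4} Our main tool is the energy $D(u)=\e^{-2}\int u(u-Qu)\,d\mu$. Expanding the square gives
\begin{equation}\label{energy}
2\e^2D(u)=\int_{M\setminus S}\E\bigl[(u(Z_1)-u(z))^2\,\big|\,Z_0=z\bigr]d\mu(z)+\int u^2(1-Q1)\,d\mu+\int_Su^2d\mu .
\end{equation}
Define the \emph{smoothing} $U$ of $u$ as the convolution in $\theta$ of $u^-\one_{x\ge3\e}$ with a smooth probability kernel scaled to $(-\e,\e)$. Then
\begin{equation}\label{smooth}
\e\|\partial U\|+\|u-U\|+\|u^--U\|+\|U\circ T-U\|\lesssim\e\sqrt{D(u)} .
\end{equation}
To see this, write $U-u$ and $\e\partial U$ as weighted averages over $\theta'$ of $u^-(s,\theta')-u(s,\theta)$. Where $x'\ge3\e$, the two cosines are comparable and the first term of (\ref{energy}) applies. The rest of the window has relative length $\lesssim1-Q1$, and the second term applies. The bound on $u^--U$ follows by the triangle inequality for $x\ge3\e$. For $x<3\e$ we have $Q1\le2/3$, so (\ref{energy}) bounds $u$ and $u^-$ separately. The last bound in (\ref{smooth}) follows from the previous two.

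We apply this to truncations, in the manner of De Giorgi and Stampacchia \cite{St}. For $t,h>0$ let
\[
v=\min\bigl((F-t)_+/h,\,1\bigr),\qquad m(t)=\mu\bigl(M_1\cap\{F>t\}\bigr),
\]
and let $V$ be the smoothing of $v$. We have $F=hv+\min(F,t)+(F-t-h)_+$. The second summand contributes nonnegatively to $\int v(F-QF)d\mu$ because $Q1\le1$. So does the third, because $Q$ does not increase mass. Therefore
\begin{equation}\label{trunc}
D(v)\le\frac1{h\e^2}\int v\tilde\sigma\,d\mu\lesssim\frac1h\min\Bigl(1,\frac{m(t)}{\e^2}\Bigr).
\end{equation}

\step{5} We claim that
\begin{equation}\label{tail}
\mu\{F>t\}\lesssim\min(\eta/t,\ e^{-ct}).
\end{equation}
The first bound is Markov's inequality. For the second, take $h\ge1$. The set $M_1\cup TM_1$ meets each fibre $s=\mathrm{const}$ in an interval $I_s\supset[-1,1]$. Integrating from $\theta\in I_s$ towards $[-1,1]$ gives
\begin{equation}\label{fibre}
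V^2\cos\theta\lesssim\varphi(s):=\int_{I_s}\bigl(|V\partial V|+V^2\bigr)\cos\theta'\,d\theta' .
\end{equation}
By (\ref{smooth}) and (\ref{trunc}), $\int_{M_1\cup TM_1}V^2d\mu\lesssim m(t)$. Hence $\|\varphi\|_1\lesssim\sqrt{m(t)/h}+m(t)$.

We now use Gagliardo's product argument in the two endpoints of a chord, for which $d\mu\asymp\cos\theta\cos\theta'\,ds\,ds'/\tau$. The chords with $\tau\ge\tau_0$ and $V(z),V(Tz)\ge1/2$ have measure $\lesssim\|\varphi\|_1^2$. By (G) and (\ref{smooth}), every $z\in M_1$ with $v(z)=1$ is within $K$ steps of such a chord, outside a set of measure $\lesssim\e^2D(v)$. Thus
\[
m(t+h)\lesssim m(t)\bigl(h^{-1}+m(t)\bigr).
\]
Since $m(t)\le1/t$, a large fixed $h$ gives $m(t+h)\le m(t)/2$ for large $t$. So $m(t)\lesssim e^{-ct}$.

Outside $M_1$ we have $(F-t)_+\le Q(F-t)_+$, which we iterate back to $M_1$. A passage contains on average $\lesssim y^{-2}$ chords with $x\ge y$: this follows from $N\lesssim1/y$ if $y\ge A\sqrt\e$, and from (P1) otherwise. Hence $\int_{x\ge y}(F-t)_+d\mu\lesssim y^{-2}e^{-ct}$, and $\mu\{F>t+1\}\lesssim y^2+y^{-2}e^{-ct}$. Optimising in $y$ proves (\ref{tail}).

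In particular, the set $\{F>A\ell\}$ contributes $O(\e^{10})$ to the integrals of $F$ and $F^2$.

\step{6} We must also integrate $F$ against measures concentrated near curves or near gates. Call a measure $\lambda$ of mass $\lesssim1$ \emph{admissible} if one of the following holds.

(I) $\lambda\lesssim\e^{-3/2}\mu$, and $\lambda\{\cos\theta\le\varphi(s)\}\lesssim\|\varphi\|_1^{1/4}$ for every $\varphi\ge0$.

(II) $\lambda\lesssim\e^{-1.7}\mu$, and $\lambda$ is supported in a gate, at $|s-s_*|\lesssim\sqrt\e$, $|b|\lesssim\e$.

\noindent We claim that for admissible $\lambda$
\begin{equation}\label{trace}
\int(F^\pm)^2d\lambda\lesssim1,\qquad\text{and}\qquad\int F^\pm d\lambda\to0\quad\text{if }\e,\eta\to0 .
\end{equation}
It suffices to show that, for each fixed $t_0>0$ and all $t\ge t_0$,
\begin{equation}\label{level}
\lambda\{F^\pm>2t\}\le C(t_0)\bigl(\mu\{F>t\}^c+\e^c\bigr).
\end{equation}
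Indeed, one then integrates (\ref{level}) up to $t=A\ell$ and uses (\ref{tail}). For the second claim in (\ref{trace}) one finally lets $t_0\to0$. To prove (\ref{level}), take $h=t$ in Step 4. Then $D(v)\lesssim1$ and $\|V\|\lesssim\mu\{F>t\}^{1/2}+\e$. By (\ref{smooth}), $\int|v^\pm-V|^2d\lambda\lesssim\e^{0.3}$. It remains to bound $\lambda\{V\ge1/2\}$.

In case (I), use (\ref{fibre}) on the whole fibre. Then $V\ge1/2$ implies $\cos\theta\lesssim\varphi(s)$, with $\|\varphi\|_1\lesssim\|V\|$, and we are done.

In case (II), we spread $\lambda$ out by sending it back and forth through the passage. Put $y_0=\e^{0.7}$ and $y_{k+1}=y_k^{0.6}$. At stage $k$ the measure sits in a gate and its $s$-marginal has density $\lesssim1/y_k$. This holds for $k=0$.

First keep $s$ and resample $b$ uniformly in $[y_{k+1}^2,2y_{k+1}^2]$. By Cauchy--Schwarz along the fibres, $\int V$ changes by $\lesssim(y_{k+1}^2/y_k)^{1/2}\|\partial V\|\lesssim y_k^{0.1}$. The new measure lives in $B_{y_{k+1}}$ and has density $\lesssim y_k^{-2.2}$.

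Then move it to the opposite gate along the deterministic orbits, forwards or backwards as needed. These orbit segments have $\lesssim1/y_{k+1}$ steps, and each point of $M$ lies on at most two of them. So $\int V$ changes by
\[
\lesssim\bigl(y_k^{-2.2}/y_{k+1}\bigr)^{1/2}\|V\circ T-V\|\lesssim\e\,y_k^{-1.4}.
\]
By (P2) we have reached stage $k+1$.

Given a small $r$, stop after the resampling at the first $k$ with $y_k\ge r$. Summing the errors, and applying Cauchy--Schwarz to the final measure, gives
\[
\int V\,d\lambda\lesssim r^{0.06}+\e^{0.02}+r^{-1.1}\|V\| .
\]
The choice $r=\|V\|^{1/2}$ proves (\ref{level}) when $\|V\|$ is small. Otherwise (\ref{level}) is trivial.

\step{7} We can now show that $J\lesssim1$. Suppose instead that $J\to\infty$ along a sequence $\e\to0$. Then $\eta\to0$, while $\e^{-2}\int_SF\,d\mu=1$. We show that this last quantity tends to zero.

Put $r_0=\e^{1/4}$. The chords of $S$ ending on a dispersing wall within $r_0$ of a corner contribute $\lesssim r_0\ell$, by (\ref{tail}). Let $S'$ consist of the other chords of $S$ that end on dispersing walls. Integrating the first bound in (\ref{disp}) over $x<3\e$ gives $\int_{S'}\varphi(s)\,ds\,d\theta\lesssim\e^2\|\varphi\|_1/r_0$. So almost every fibre of $S'$ has length $\lesssim\e^2/r_0$. The probability $p(z)$ that a kick at $z$ lands in $S'$ is therefore $\lesssim\e^{3/4}$.

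Let $\lambda=\e^{-2}p\one_{x\ge3\e}\,\mu$. This measure is of type (I), by $Q1\le1$ and the second bound in (\ref{disp}). The source is itself the result of a fresh kick, so $\int_{S'}\tilde\sigma\,d\mu\lesssim\e^{2+3/4}$. From (\ref{norm}), (\ref{trace}) and $(QF)^2\le Q(F^2)$ we get
\begin{equation}\label{sink}
\e^{-2}\int_{S'}F\,d\mu=\int F^-d\lambda+O(\e^{3/4})\to0,\qquad\e^{-2}\int_{S'}F^2d\mu\lesssim1 .
\end{equation}
The second bound does not require $\eta\to0$.

Now consider a good chord of $S$ ending on a focusing wall, and trace it back to the last long chord. By (P1), outside an event of rate $O(\e^{10})$, that long chord left an entrance gate at $|s-s_*|\lesssim w$, $0<b\lesssim w^2$. Let $p(z)$ now be the probability that a kick at $z$ produces such a launch and that the ensuing passage includes an incoming angle $x<3\e$. Then $p\lesssim w^2/\e=\e^{0.32}$, and $p$ is supported in $|b|\lesssim\e$. Induction on the number of terms gives $\sum_n(\one_{\tau<2\tau_0}Q)^n\one_{\tau\ge2\tau_0}\le1$, and hence $\int p\,d\mu\le\mu(S)$. Thus $\lambda=\e^{-2}p\,\mu$ is of type (II).

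The chord preceding the launch lies in $M_1$. The cases where it is bad contribute $\lesssim\e^{0.32}$, by Step 3. The cases where it is good contribute at most $\int F^-d\lambda$, which tends to zero. This contradiction proves $J\lesssim1$.

It follows that $\nu_\e-f\mu$ has mass $O(\e)$, and that the uniform bounds obtained for $F$ hold for $f$.

\step{8} Next we prove that
\begin{equation}\label{Dbound}
D(f)=\e^{-2}\int\sigma f\,d\mu\lesssim1 .
\end{equation}
Give the excursions the weight $\e^{-2}$ times their rate, so that the total weight is $J$. Write $\langle\cdot\rangle$ for the corresponding integral. Let $Z_0\in S$ be the good chord before an excursion and $Z_{\rm end}$ the first good chord after it. Then $D(f)=\langle f(Z_{\rm end})\rangle$. By (\ref{tail}) and $\sigma\lesssim1$, a family of weight $q$ contributes $\lesssim q\ell+\e^8$. So $D(f)\lesssim\ell$, and families of weight $O(\e^c)$ may be discarded. We discard at once those with $f(Z_0)>A\ell$.

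Suppose the excursion starts on a dispersing wall. We may assume $Z_0\in S'$. Then $Z_1=(s',\theta)$ has $x<4\e$ and Lebesgue density $\lesssim a(s')/\e$, where $a\lesssim\ell$ and, by (\ref{sink}), $\int a^2ds'\lesssim1$. Its chord has length $\gtrsim r_0$. The strip argument of Step 3 gives the event $Z_1\in S$ weight $\lesssim\sqrt\e/r_0$, and we discard it.

By the first bound in (\ref{disp}), $Z_2$ has $\mu$-density $\lesssim\ell/(\e r_0)\lesssim\e^{-3/2}$. By the second bound and Cauchy--Schwarz in $s'$, its law is of type (I). Hence $\langle f(Z_2)\rangle\lesssim1$. The density bound is preserved by $Q$, so a later visit to $S$ has weight $\lesssim\sqrt\e$ per step and may be discarded. By (G), the excursion then ends within $K+2$ steps. For each step $j\ge2$, (\ref{energy}) gives
\[
\langle|f(Z_{j+1})-f(Z_j)|^2\rangle\lesssim\sqrt\e\,D(f)\to0.
\]
These excursions therefore contribute $O(1)$.

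Suppose the excursion starts on a focusing wall. By (P1) we may assume that $Z_{\rm end}$ lies in the exit gate, at $|s-s_*|\lesssim w$, $|b|\lesssim\e$. Its density is $\lesssim\e^{-2}$, so its $s$-marginal has density $\lesssim1/\e$. Put $y=A\sqrt\e$, and resample $b$ uniformly in $[y^2,2y^2]$ to obtain a point $Z'$. Comparing through the smoothing of $f$, by (\ref{smooth}) and Cauchy--Schwarz, gives
\[
\langle f(Z_{\rm end})\rangle\le\langle f^-(Z')\rangle+O\bigl(\sqrt{D(f)}\bigr).
\]
Now iterate (\ref{renew}) backwards from $Z'$ through the passage, up to and including the kick at the entrance gate. This is an average over independent uniform kicks. The product of the ratios of cosines is $\exp O(\e/y^2)\lesssim1$. The source is met at most twice, since it is carried by states that follow a long chord. Hence $\langle f^-(Z')\rangle\lesssim1+\int f^-d\lambda$, where $\lambda$ is the law of the backward endpoint. By (P2), applied to each sequence of kicks, its $s$-marginal has density $\lesssim\e^{-1/2}$. The last kick then makes its density $\lesssim\e^{-3/2}$, so $\lambda$ is of type (II).

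Altogether $D(f)\lesssim1+\sqrt{D(f)}$, which proves (\ref{Dbound}).

This gives compactness. Let $U$ be the smoothing of $f$. Near a regular chord, use its endpoints $(s,s')$ as coordinates. By (\ref{smooth}), $f$ is within $O(\e)$ in $L^2$ of both $U$ and $U\circ T$. The first has a bounded $s'$-derivative in $L^2$, and the second a bounded $s$-derivative. The Kolmogorov--Riesz criterion and (\ref{tail}) show that every sequence $\e\to0$ has a subsequence along which $f$ converges in $L^2(\mu)$. The limit $f_0$ is a probability density with an exponential tail, and it belongs to $H$ by (\ref{smooth}).

\step{9} To identify $f_0$ we need to know that first integrals vary little near tangency:
\begin{equation}\label{tang}
\int_{x<y}|\partial g|\,ds\,d\theta\lesssim y^{1/4}\|\partial g\|,\qquad g\in H .
\end{equation}
Note first that $g$ is locally in the Sobolev space $H^1$ near regular chords, since invariance controls both its $s$- and $s'$-derivatives. Thus $dg=(dg\circ T)\,DT$ almost everywhere. By dyadic summation, it suffices to prove (\ref{tang}) on a band $x\asymp y$.

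On a dispersing wall, let $\tau_\pm$ be the lengths of the two adjacent flights. The mirror equation \cite{ChMa} gives
\[
\Bigl(\frac{2|\kappa|}{\cos\theta}+\frac1{\tau_+}+\frac1{\tau_-}\Bigr)|\partial g(z)|\le\frac{|\partial g(Tz)|}{\tau_+}+\frac{|\partial g(T^{-1}z)|}{\tau_-}.
\]
Farther than $\sqrt y$ from the corners we have $\tau_\pm\gtrsim\sqrt y$. On that part of the band, $\partial g$ therefore has $L^2(\mu)$ norm $\lesssim\sqrt y\,\|\partial g\|$.

On a focusing wall, the vector $\partial$ at the exit gate pulls back to $\beta'\bigl(-(N-n)Y_0+O(y),1+O(y)\bigr)$, with $|\beta'|\asymp y^{-2}$. The vector $\partial$ at the $n$th collision equals $(0,O(1/y))$. It is thus a combination of this vector and (\ref{shear}) with coefficients $O(y)$. So $|\partial g|$ there is $\lesssim y$ times the sum of its values at the two gates. Summing squares over the $O(1/y)$ collisions again gives the norm $\lesssim\sqrt y\,\|\partial g\|$.

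On the band, $ds\,d\theta\asymp d\mu/y$. The band has $\mu$-measure $\lesssim y^2$, and the omitted part near the corners has measure $\lesssim y^{5/2}$. Cauchy--Schwarz now gives (\ref{tang}).

\step{10} Fix a bounded $g\in H$. We show that excursions do not change it in the limit:
\begin{equation}\label{nochange}
\langle|g(Z_{\rm end})-g(Z_0)|\rangle\to0 .
\end{equation}
We discard the same families as in Step 8. Only the kicks change $g$.

For a start on a dispersing wall, the first kick contributes $\lesssim\ell\e^{1/4}$, by (\ref{tang}). The squared change at a later kick is at most $\e\int|\partial g|^2d\theta$, taken over the $\e$-neighbourhood of the resulting state in its fibre. That state has $x\ge2\e$ and density $\lesssim\e^{-3/2}$, so the mean square change is $\lesssim\sqrt\e\,\|\partial g\|^2$.

For a start on a focusing wall, put $y=\sqrt\e$ and $G(s)=\int|\partial g|^2\cos\theta\,d\theta$. Choose a segment $s=s_1$ of the entrance box $B_y$ with $G(s_1)\lesssim1/y$, such that $g$ is constant along the orbit of almost every point of it. On this segment $g$ is within $O(\sqrt y)$ of a constant $g_\e$. By (P3), for almost every start $TZ_0=(s,\theta)$ farther than $O(y)$ from the entrance corner,
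\[
|g(Z_0)-g_\e|\lesssim\sqrt y+\int_{x\lesssim y}|\partial g(s,\cdot)|\,d\theta .
\]
Here $s$ has density $\lesssim\ell$, so $\langle|g(Z_0)-g_\e|\rangle\to0$ by (\ref{tang}). Since $w\ll y$, (P3) also gives $|g(Z_{\rm end})-g_\e|\lesssim\sqrt y+\sqrt{\e G(s)}$, where now $s$ is the position of $Z_{\rm end}$. Its density is $\lesssim1/\e$, so $\langle\e G(s)\rangle\lesssim\int_{|s-s_*|\lesssim w}G\,ds\to0$. This proves (\ref{nochange}).

We can now pass to the limit. Put $\tilde f=f^-\one_{x\ge3\e}$ and $\Delta u=\bigl(u(s,\theta+\e\xi)-u(s,\theta)\bigr)/\e$. Integrate (\ref{renew}) against $g$, use $g\circ T=g$, and symmetrise in the two angles. The result is
\begin{equation}\label{discrete}
\frac1{8|\partial\Omega|}\int_{-1}^1d\xi\int\Delta(\tilde f\cos\theta)\,\Delta g\;ds\,d\theta=\langle g(Z_{\rm end})-g(Z_0)\rangle\to0 .
\end{equation}
On the support of the integrand both angles have $x\ge2\e$, so their cosines are comparable. By (\ref{energy}), (\ref{smooth}) and (\ref{Dbound}), $\|\Delta\tilde f\|\lesssim1$.

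Fix $y>0$. On $x\ge y$, the first factor in (\ref{discrete}) converges weakly in $L^2$ to $\xi\,\partial(f_0\cos\theta)$, and the second converges strongly to $\xi\,\partial g$. On $x<y$, the first factor is $\lesssim\cos\theta\,|\Delta\tilde f|+\tilde f$. The term with $\Delta\tilde f$ contributes $\lesssim\|\one_{x<2y}\partial g\|$. For the other term, on each band $x\asymp y'$ separate the values of $\tilde f$ below and above $A\log(1/y')$. By (\ref{tang}) and (\ref{tail}), the total is $\lesssim y^{1/4}\log(1/y)$. Both bounds tend to zero with $y$, uniformly in $\e$. They also hold for the limiting integrand. Thus $f_0$ satisfies (\ref{limit}), with absolute convergence.

\step{11} It remains to prove uniqueness. An invariant function of $s$ alone takes equal values at almost every pair of mutually visible points. It is therefore constant on each wall. Since visibility connects all the walls, it is constant.

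Test (\ref{limit}) with $g=-1/(f_0+\delta)$, where $\delta>0$. By (\ref{tang}), the function $L=\log(f_0+\delta)\in H$ satisfies
\[
\|\partial L\|^2\lesssim\int|\partial L|\,ds\,d\theta\lesssim\|\partial L\| .
\]
So $\|\partial L\|$ stays bounded as $\delta\to0$. On almost every fibre, $f_0$ is then either positive everywhere or identically zero. The indicator of $\{f_0=0\}$ is thus an invariant function of $s$ alone, and $f_0>0$ almost everywhere.

Let $f_1$ be another solution, and put $\Phi=(f_0^2+f_1^2+\delta^2)^{1/2}$. Test the equation for $f_i$ with $f_i/\Phi$, and add the two identities. We have
\[
\sum_i\partial f_i\,\partial\frac{f_i}\Phi\ge\frac{(f_0\partial f_1-f_1\partial f_0)^2}{\Phi^3},
\qquad
\sum_if_i\,\partial\frac{f_i}\Phi=-\partial\frac{\delta^2}\Phi .
\]
Since $0\le\delta^2/\Phi\le\delta$, an integration by parts gives
\[
\int\frac{(f_0\partial f_1-f_1\partial f_0)^2}{\Phi^3}\,d\mu\lesssim\Bigl|\int\sin\theta\;\partial\frac{\delta^2}\Phi\,ds\,d\theta\Bigr|\lesssim\delta .
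\]
Letting $\delta\to0$ shows that $f_1/f_0$ depends on $s$ alone. It is invariant, so $f_1=f_0$. All subsequential limits therefore coincide, and $\nu_\e\to f_0\mu$ in total variation.

\medskip
We finally derive (a)--(c), starting with chaotic tables. If $T$ is ergodic, the invariant function $f_0$ is constant. In general, $df_0$ is an invariant field of covectors, by Step 9. By Poincar\'e recurrence, along almost every orbit on which it is nonzero its norm returns infinitely often to a compact subset of $(0,\infty)$. Such an orbit has a zero Lyapunov exponent. Hence $df_0=0$ almost everywhere on the set of nonzero exponents. If that set has full measure, $f_0$ depends on $s$ alone and is constant. This proves (a) and the first part of (b).

Now take an elliptic orbit as in (b). KAM theory \cite{Po} provides a small annulus around one of its points, with a smooth radial coordinate $I$. The circles $I=\mathrm{const}$ are invariant under the return map for $I$ in a compact set $\mathcal C$ of positive measure. Put $g=|\mathcal C\cap(I,\infty)|$ on the annulus, extend it by constants on both sides, and copy it along the orbit. This function is Lipschitz and is constant across each gap of $\mathcal C$, so $g\in H$. It is nonnegative and vanishes near tangency. Therefore
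\[
\int\partial(\cos\theta)\,\partial g\;ds\,d\theta=\int g\cos\theta\;ds\,d\theta>0,
\]
and constants do not solve (\ref{limit}). This proves (b). Statement (c) follows from the exponential tail of $f_0$ and $\mu\{x<y\}\lesssim y^2$. The proof of the theorem is complete.

To summarise, every table in the class considered here has a well-defined zero-noise limit, fixed by its first integrals of finite energy through (\ref{limit}). Ergodicity alone, or hyperbolicity alone, places a table in the Knudsen class, with no need for a rate of mixing. A single KAM island takes it out of that class, however small the noise. The argument gives no rate of convergence. It does not cover cusps, flat walls such as those of the stadium, or smooth ovals, and so it makes no claim about the elliptic tables of \cite{AB}.

\end{document}
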